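\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KV}[1]{K_0(\mathrm{Var}_{#1})}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Prime divisors of the dimensions of division algebras]{Prime divisors of the dimensions of division algebras, and Steiner's congruence for alternating forms}
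\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} If all finite extensions of a field have degree a power of a prime $p$, then all finite-dimensional (not necessarily associative) division algebras over it have dimension a power of $p$. We show that this form of Hopf's theorem does not extend to two primes. There is a field $\Omega$, all of whose finite extensions have degree $2^a3^b$, which carries division algebras of dimension $7$, $19$ and $31$, and of dimension divisible by any given integer. We also find a new obstruction. Over a class of fields which includes $\Omega$ and the iterated Laurent series fields over $\mathbb{R}$ and $\mathbb{C}$, an alternating trilinear form without singular lines has dimension $1$ or $3$ modulo $6$. It follows that an integer divides the dimension of some flexible quadratic division algebra over $\Omega$ if and only if it is prime to $3$. \end{abstract}

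\maketitle

\section{Introduction} \label{secintro}

A non-zero finite-dimensional algebra, not necessarily associative or unital, is a \emph{division algebra} if it has no zero divisors. The search for the dimensions in which such algebras exist has long been a meeting point of algebra and topology. Hopf (\cite{Hopf}) showed that the dimension of a real division algebra is a power of $2$, and Behrend (\cite{Behrend}) gave an algebraic proof. Bott, Milnor and Kervaire (\cite{BottMilnor}, \cite{Kervaire}) later reduced the list to $1,2,4,8$. The corresponding problem over an arbitrary field $F$ was taken up by Darp\"o, Dieterich and Herschend (\cite{DDH}). They showed that the set of dimensions is unbounded unless $F$ is real closed or algebraically closed.

Finite extensions of $F$ are division algebras, and one would like to know how far their degrees govern the dimensions of all the others. The octonions show that the two sets of integers need not coincide. The following is about the least one could hope for:

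\begin{question} \label{qmain} Suppose that a prime $\ell$ divides the dimension of a division algebra over $F$. Must $\ell$ divide the degree of some finite field extension of $F$? \end{question}

The answer is positive for associative algebras. It is also positive when $F$ is \emph{$p$-special}, i.e., when the degrees of its finite extensions are all powers of a single prime $p$. Here Behrend's argument applies (see \cite{Pfister} for this circle of ideas). The pairs of zero divisors in an $n$-dimensional algebra are cut out by $n$ bilinear equations in $\PP^{n-1}\times \PP^{n-1}$, and so form a scheme with zero-cycles of degree $\binom{n}{i}$ for $0<i<n$. If this scheme has no rational point, then $p$ divides all these coefficients, and $n$ is a power of $p$. Our first result answers Question \ref{qmain} in the negative, using only two primes:

\begin{theorem} \label{thmdivision} There is a field $\Omega \supset \mathbb{C}$ with the following properties:
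\begin{enumerate}
\item Every finite extension of $\Omega$ has degree $2^a3^b$ for some $a,b \geq 0$.
\item There are division algebras over $\Omega$ of the prime dimensions $7$, $19$, $31$ and $43$.
\item Every positive integer divides the dimension of some division algebra over $\Omega$.
\end{enumerate} \end{theorem}

The idea of playing the primes $2$ and $3$ against each other comes from Ax's example of a field of cohomological dimension $1$ which is not $C_1$ (\cite{Ax}). Here it is applied to alternating forms. A \emph{singular line} of an alternating trilinear form $\omega$ on a vector space $V$ is a $2$-dimensional subspace $\Pi$ with $\omega(\Pi,\Pi,V)=0$. We call $\omega$ \emph{anisotropic} if it has no singular line. The real cross products give examples in dimensions $3$ and $7$. Draisma and Shaw (\cite{DraismaShaw}) proved that there are none of dimension $>3$ over a $C_1$ field.

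We obtain our division algebras by perturbing anisotropic alternating forms. We obtain the forms by imitating the passages $n \mapsto 2n+1$ and $n \mapsto 3n$ between Steiner triple systems. Such systems exist exactly for $n \equiv 1,3 \pmod 6$ (\cite{Kirkman}), and our second result shows that this congruence is a real obstruction for alternating forms as well. Let $\cC$ be the smallest class of fields of characteristic $0$ such that
\begin{itemize}
\item $\cC$ contains the $p$-special fields of characteristic $0$, for every prime $p$;
\item $\cC$ contains the pseudo algebraically closed (PAC) fields of characteristic $0$ with procyclic absolute Galois group;
\item $\cC$ is closed under $k \mapsto k(\!(t)\!)$ and under directed unions.
\end{itemize}
It contains the iterated Laurent series fields over $\mathbb{R}$ and $\mathbb{C}$, and the field $\Omega$.

\begin{theorem} \label{thmsteiner} Let $F \in \cC$. If there is an anisotropic alternating trilinear form of dimension $n \geq 1$ over $F$, then $n \equiv 1$ or $3 \pmod 6$. \end{theorem}

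The two results meet in the theory of quadratic algebras (\cite{Osborn}). The standard examples of flexible quadratic division algebras are the generalized Cayley--Dickson algebras of \cite{Brown}, whose dimensions are the powers of $2$. Over $\Omega$, we can say exactly which divisors occur:

\begin{corollary} \label{corflexible} A positive integer divides the dimension of some flexible quadratic division algebra over $\Omega$ if and only if it is not divisible by $3$. \end{corollary}

The existence statement here is a by-product of the proof of Theorem \ref{thmdivision}. The point of the corollary is that the prime $3$, which is one of the two primes allowed in the degrees of extensions of $\Omega$, is the only prime excluded.

Theorem \ref{thmdivision} and Corollary \ref{corflexible} are proved in \S\ref{secconstruction}, and Theorem \ref{thmsteiner} in \S\ref{secproof}. The proof of the latter counts a set of flags in two ways. A similar count was made over finite fields by Cardinali, Giuzzi and Pasini (\cite{CGP}), in their study of forms whose singular lines constitute a spread. Over infinite fields, we replace cardinality by an Euler characteristic which vanishes on varieties without rational points. It is built from the motivic Serre invariant (\cite{Serre}, \cite{LoeserSebag}, \cite{Nicaise}) and from numerical equivalence modulo $p$, as used by Vishik (\cite{Vishik}). The argument applies to alternating forms of any degree. In \S\ref{secadditional}, we extend Theorem \ref{thmsteiner} to many local fields.

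Two things are not achieved here. We do not determine the exact set of dimensions of division algebras over $\Omega$; for instance, we do not know whether it contains $5$. Nor do we know whether Theorem \ref{thmsteiner} holds over every field.

The smallest of our examples can be written down at once. For a field $F$, put
$$ F\{t\} = \bigcup_{\gcd(e,6)=1} F(\!(t^{1/e})\!). $$

\begin{example} \label{exseven} Let $F = \mathbb{R}\{t_1\}\cdots\{t_7\}$, and let $\times$ be the usual $7$-dimensional cross product. On $F\{t\}^7$, define
$$ x*y = x \times y + t\,(t_1x_1y_1,\dots,t_7x_7y_7). $$
Suppose that $x*y=0$ with $x,y \neq 0$. We may scale $x$ and $y$ so that they have non-zero reductions $\bar x,\bar y \in F^7$ at $t=0$. Then $\bar x \times \bar y=0$, so $\bar x$ and $\bar y$ are proportional, because $F$ is formally real. Taking the scalar product of $x*y$ with $x$ gives $\sum t_ix_i^2y_i=0$, and hence $\sum t_i\bar x_i^3=0$. This contradicts Lemma \ref{lempuiseux}(3) below. We therefore have a division algebra of dimension $7$ over a field which, by Lemma \ref{lempuiseux}(1), has no extension of degree divisible by $7$. \end{example}

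\noindent {\bf Conventions.} Fields have characteristic $0$, except for the residue fields of local fields and the fields $\mathbb{F}_p$ of coefficients. Vector spaces and algebras are finite-dimensional. A \emph{variety} is a separated scheme of finite type over a field, and it is \emph{pointless} if it has no rational point.

\section{Preliminaries and terminology} \label{secprelim}

\subsection{The field $\Omega$} Let $\Gamma$ be the group of rational numbers with denominator prime to $6$. The field $F\{t\}$ is henselian for its $t$-adic valuation $v$, with value group $\Gamma$ and residue field $F$.

\begin{lemma} \label{lempuiseux} Let $F$ be a field.
\begin{enumerate}
\item If all finite extensions of $F$ have degree of the form $2^a3^b$, then so do all finite extensions of $F\{t\}$.
\item A pointless projective variety over $F$ remains pointless over $F\{t\}$.
\item If $f(x)$ is an anisotropic form of degree $d \in \{2,3\}$ over $F$, then $f(x)+ty^d$ is anisotropic over $F\{t\}$.
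\end{enumerate} \end{lemma}

\begin{proof} (1) In residue characteristic $0$, the degree of a finite extension of a henselian field is the product of its residue degree and its ramification index. The ramification index has no prime factor $\ell \geq 5$, because $\Gamma$ is $\ell$-divisible. (2) A point over $F\{t\}$ has a reduction over $F$. (3) For $x \neq 0$ and $y \neq 0$, we have $v(f(x)) \in d\Gamma$ and $v(ty^d) \notin d\Gamma$. \end{proof}

Set $\Omega_0=\mathbb{C}$, $\Omega_r=\Omega_{r-1}\{t_r\}$ and $\Omega=\bigcup_r\Omega_r$. Each $F\{t\}$ is a directed union of Laurent series fields over $F$, so $\Omega \in \cC$. An irreducible polynomial over $\Omega$ is defined and irreducible over some $\Omega_r$. Thus Lemma \ref{lempuiseux}(1) gives part (1) of Theorem \ref{thmdivision}.

The properties of being a division algebra, an anisotropic homogeneous form or an anisotropic alternating form each express that some projective variety is pointless. By Lemma \ref{lempuiseux}(2), they persist from $\Omega_r$ to all later $\Omega_s$, and so to $\Omega$. Conversely, any such object over $\Omega$ is defined over some $\Omega_r$. We will use this in the following way:
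\begin{equation} \label{eqprinciple} \parbox{0.85\textwidth}{A construction which turns objects of these kinds over an arbitrary field $F$ into such an object over $F\{t\}$ can be carried out within $\Omega$.} \end{equation}
For example, Lemma \ref{lempuiseux}(3) shows that $\Omega$ has anisotropic quadratic and cubic forms of every dimension, which may be taken diagonal with first coefficient $1$.

\subsection{Nonsingular trilinear forms} \label{subsectrilinear} Call a trilinear form $\tau$ on a non-zero space $V$ \emph{nonsingular} if $\tau(x,y,\cdot) \neq 0$ whenever $x,y \neq 0$. After choosing an isomorphism $V^* \simeq V$, this is the same thing as a division algebra structure on $V$. The condition says that the bilinear forms $\tau(x,\cdot,\cdot)$ and $\tau(\cdot,y,\cdot)$ have zero left kernel for $x,y \neq 0$. They then have zero right kernel as well. Hence $\tau(x,\cdot,z) \neq 0$ and $\tau(\cdot,y,z)\neq 0$ for all non-zero $x,y,z$.

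\subsection{Flexible quadratic algebras} \label{subsecflexible} A unital algebra $A$ is \emph{quadratic} if $1,x,x^2$ are linearly dependent for all $x \in A$. It is \emph{flexible} if $(xy)x=x(yx)$ for all $x,y \in A$. By \cite{Osborn}, the quadratic algebras are the algebras $A=F\oplus V$ with
\begin{equation} \label{eqosborn} xy=-b(x,y)+x\times y \qquad (x,y \in V), \end{equation}
where $b$ is a bilinear form and $\times$ is an alternating product on $V$. For $x,y \in V$, we have
$$ (xy)x-x(yx)=\big(b(y,x)-b(x,y)\big)x-b(x\times y,x)-b(x,x\times y). $$
So $A$ is flexible exactly when $b$ is symmetric and $\omega(x,y,z)=b(x\times y,z)$ is alternating. The following is Osborn's division criterion in this case.

\begin{lemma} \label{lemosborn} A flexible quadratic algebra $A$ is a division algebra if and only if the quadratic form $\langle 1\rangle \perp b$ and the alternating form $\omega$ are both anisotropic. \end{lemma}

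\begin{proof} The form $\langle 1 \rangle \perp b$ is anisotropic if and only if $F\oplus Fx$ is a field for each non-zero $x \in V$. This is necessary for $A$ to be a division algebra, so assume that it holds. A singular line of $\omega$ has a $b$-orthogonal basis $x,y$, and then $xy=0$.

Conversely, suppose that $\omega$ is anisotropic and $(\lambda+x)(\mu+y)=0$. Then $\lambda y+\mu x+x\times y=0$. Since $x\times y$ is orthogonal to $x$ and $y$, and $b$ is anisotropic, we get $x\times y=0$. Hence $x$ and $y$ are dependent. Both factors then lie in one subfield of $A$, and one of them is zero. \end{proof}

\subsection{The Grothendieck ring of varieties} \label{subsecgrothendieck} Let $\KV{F}$ be the Grothendieck ring of varieties over $F$, and let $\LL$ be the class of the affine line. By Bittner's theorem (\cite{Bittner}), the group $\KV{F}$ is generated by the classes of smooth projective varieties, subject only to the relations $[\emptyset]=0$ and $[\widetilde X]-[E]=[X]-[Z]$. Here $\widetilde X$ is the blow-up of $X$ along a smooth centre $Z$, with exceptional divisor $E$.

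Let $X$ be a smooth projective variety over $k(\!(t)\!)$. A \emph{weak N\'eron model} of $X$ is a smooth separated $k[\![t]\!]$-scheme of finite type, with generic fibre $X$, to which every point of $X$ over a finite unramified extension of $k(\!(t)\!)$ extends. Such models always exist. We need the following result of Nicaise, which builds on \cite{LoeserSebag}:

\begin{theorem}[{\cite[\S5]{Nicaise}}] \label{thmnicaise} Let $k$ be a field of characteristic $0$. There is a ring homomorphism
$$ S\colon \KV{k(\!(t)\!)} \longrightarrow \KV{k}/(\LL-1) $$
which sends the class of a smooth projective variety to the class of the special fibre of any of its weak N\'eron models. \end{theorem}

\section{Division algebras from alternating forms} \label{secconstruction}

In this section we prove Theorem \ref{thmdivision}. We also deduce Corollary \ref{corflexible} from Theorem \ref{thmsteiner}, whose proof is independent of what follows. Let $\cT$ be the set of integers $n\geq 1$ for which $\Omega$ has an anisotropic alternating trilinear form of dimension $n$. The zero form shows that $1 \in \cT$.

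\subsection{Two algebras attached to a form} An alternating trilinear form is never nonsingular, since $\omega(x,x,\cdot)=0$. For an anisotropic form, a cubic form repairs this defect:

\begin{lemma} \label{lemperturb} Let $\omega$ be an anisotropic alternating trilinear form on a non-zero $F$-space $V$. Let $c$ be a symmetric trilinear form on $V$ with $c(x,x,x) \neq 0$ for all $x \neq 0$. Then $\tau=\omega+tc$ is nonsingular over $F\{t\}$. \end{lemma}

\begin{proof} Suppose that $\tau(x,y,\cdot)=0$ with $x,y \neq 0$. Scale $x$ and $y$ so that they have non-zero reductions $\bar x,\bar y\in V$. Then $\omega(\bar x,\bar y,\cdot)=0$, so $\bar y=\lambda\bar x$ with $\lambda \in F^\times$. On the other hand, $0=\tau(x,y,x)=t\,c(x,y,x)$. Dividing by $t$ and reducing gives $\lambda c(\bar x,\bar x,\bar x)=0$, a contradiction. \end{proof}

\begin{corollary} \label{cortwoalgebras} If $n \in \cT$, then $\Omega$ has a division algebra of dimension $n$, and a flexible quadratic division algebra of dimension $n+1$. \end{corollary}

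\begin{proof} The first statement follows from Lemma \ref{lemperturb} and \eqref{eqprinciple}. For the second, choose a symmetric $b$ with $\langle 1\rangle\perp b$ anisotropic, and define $\times$ by $b(x\times y,z)=\omega(x,y,z)$. Now apply Lemma \ref{lemosborn} to the algebra \eqref{eqosborn}. \end{proof}

\subsection{Doubling and tripling} The next lemma allows us to test anisotropy on homogeneous vectors only.

\begin{lemma} \label{lemgraded} Let $m \in \{2,3\}$, and let $W=\bigoplus_{a\in \Z/m}W_a$ be a graded $F$-space. Let $\eta$ be an alternating trilinear form on $W$ which vanishes on $W_a\times W_b\times W_c$ unless $a+b+c=0$. Suppose that $\eta(x,y,\cdot)\neq 0$ for all linearly independent homogeneous $x,y$. Then $F\{t\}$ has an anisotropic alternating trilinear form of dimension $\dim W$. \end{lemma}

\begin{proof} Put $t=s^m$, and consider the $F\{t\}$-subspace
$$ W'=\bigoplus_{a=0}^{m-1}s^a\,W_a\otimes_F F\{t\} \;\subset\; W\otimes_F F\{s\}. $$
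It has dimension $\dim W$ and spans $W\otimes F\{s\}$. The restriction of $\eta$ to $W'$ takes values in $F\{t\}$. The elements of $W'$ are series $\sum_{\gamma\in\Gamma} x_\gamma s^\gamma$, in which $x_\gamma$ is homogeneous of degree $\gamma \in \Gamma/m\Gamma=\Z/m$. Write $v$ for the $s$-adic valuation.

Suppose that $x,y \in W'$ span a singular line. Choose $e$ prime to $6$ such that all exponents in $x$ and $y$ lie in $\frac1e\Z$. If the leading coefficients of $x$ and $y$ are proportional, then they have the same degree, so $s^{v(y)-v(x)} \in F\{t\}$. Subtracting from $y$ a suitable constant multiple of $s^{v(y)-v(x)}x$ then raises $v(y)$ by at least $1/e$, and does not change $x\wedge y$. Since $v(x)+v(y)\leq v(x\wedge y)$, this process stops. We may therefore assume that the leading coefficients $\bar x,\bar y$ are independent. They are homogeneous, and $\eta(x,y,\cdot)=0$ implies $\eta(\bar x,\bar y,\cdot)=0$. This contradicts the hypothesis. \end{proof}

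\begin{proposition} \label{propclosure} If $n \in \cT$, then $2n+1 \in \cT$ and $3n \in \cT$. \end{proposition}

\begin{proof} Let $\omega$ be an anisotropic form on an $n$-dimensional $\Omega$-space $V$. By \eqref{eqprinciple}, it is enough to construct forms $\eta$ over $\Omega$, of dimensions $2n+1$ and $3n$, which satisfy the hypotheses of Lemma \ref{lemgraded}.

\smallskip
\noindent {\it Doubling.} Choose an anisotropic symmetric bilinear form $b$ on $V$. Put $W_0=V$ and $W_1=\Omega\oplus V$. For $u \in V$, define an alternating bilinear form on $W_1$ by
$$ \beta_u\big((\lambda,x),(\mu,y)\big)=\omega(u,x,y)+\lambda b(u,y)-\mu b(u,x). $$
We claim that $\beta_u$ is non-degenerate if $u \neq 0$. Let $(\lambda,x)$ be in its radical. Pairing with $(0,u)$ gives $\lambda=0$. Pairing with all $(0,y)$ then shows that $x$ is a multiple of $u$. Pairing with $(1,0)$ gives $b(u,x)=0$, so $x=0$.

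It follows that, for $0 \neq w \in W_1$, the map $u \mapsto \beta_u(w,\cdot)$ from $V$ to $(W_1/\Omega w)^*$ is injective. Both spaces have dimension $n$, so it is bijective. Thus, for independent $w,w' \in W_1$, there is a $u$ with $\beta_u(w,w')\neq 0$.

Let $\eta$ be the alternating form on $W_0\oplus W_1$ which equals $\omega$ on $W_0^3$, satisfies $\eta(u,w,w')=\beta_u(w,w')$ on $W_0\times W_1\times W_1$, and vanishes on homogeneous triples of odd total degree. The hypothesis of Lemma \ref{lemgraded} holds for pairs in $W_0$ because $\omega$ is anisotropic. We have just verified it for mixed pairs and for pairs in $W_1$.

\smallskip
\noindent {\it Tripling.} By Corollary \ref{cortwoalgebras}, there is a nonsingular trilinear form $\tau$ on $V$. Put $W_0=W_1=W_2=V$. Let $\eta$ be the alternating form which equals $\omega$ on each $W_a^3$, equals $\tau$ on $W_0\times W_1\times W_2$, and vanishes on $W_a\times W_a\times W_b$ for $a \neq b$. The hypothesis of Lemma \ref{lemgraded} holds for pairs of equal degree because $\omega$ is anisotropic. It holds for pairs of different degrees by \S\ref{subsectrilinear}. \end{proof}

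\begin{remark} The doubling step is a version of the Cayley--Dickson process with a generic parameter (compare \cite{Brown}). Tripling twice from $n=1$ gives a $9$-dimensional form supported on the twelve lines of the affine plane over $\mathbb{F}_3$. Forms of this shape appear in the classification of Vinberg and Elashvili (\cite{VinbergElashvili}). \end{remark}

\begin{corollary} \label{corresidues} Every positive integer $m$ which is prime to $3$ divides $n+1$ for some $n \in \cT$. \end{corollary}

\begin{proof} Write $m=2^km'$ with $m'$ prime to $6$. The maps $f(n)=2n+1$ and $g(n)=3n$ permute the finite set $\Z/m'$, so the monoid they generate is a group. Since $gf(n)=fg(n)+2$, this group contains the translation by $2$, and so acts transitively. As $1 \in \cT$, Proposition \ref{propclosure} gives an element $n_0\in \cT$ with $n_0\equiv -1 \pmod{m'}$. Then $n=f^k(n_0)$ lies in $\cT$, and $n+1=2^k(n_0+1)$. \end{proof}

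\subsection{Conclusion of the arguments}

\begin{proof}[Proof of Theorem \ref{thmdivision}] Part (1) was shown in \S\ref{secprelim}. By Proposition \ref{propclosure}, $\cT$ contains $3,7,9,15,21$, and hence $19,31,43$. So (2) follows from Corollary \ref{cortwoalgebras}.

Corollaries \ref{cortwoalgebras} and \ref{corresidues} give (3) for integers prime to $3$. It remains to see that the dimension of a division algebra over $\Omega$ can be tripled. If $A$ is a division algebra over $F$, then $A\otimes_FF\{s\}$ has no zero divisors, by Lemma \ref{lempuiseux}(2). It is an algebra of dimension $3\dim A$ over $F\{t\}$, where $t=s^3$. Now apply \eqref{eqprinciple}. \end{proof}

\begin{proof}[Proof of Corollary \ref{corflexible}] The condition is sufficient by Corollaries \ref{cortwoalgebras} and \ref{corresidues}. Conversely, let $A$ be a flexible quadratic division algebra over $\Omega$ of dimension $N\geq 2$. By Lemma \ref{lemosborn}, we have $N-1\in\cT$. Since $\Omega \in \cC$, Theorem \ref{thmsteiner} gives $N\equiv 2$ or $4 \pmod 6$. \end{proof}

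\section{Proof of Theorem \ref{thmsteiner}} \label{secproof}

The classes of pointless varieties generate a subgroup of $\KV{F}$ which is clearly an ideal. Let $\cE(F)$ be the quotient of $\KV{F}$ by this ideal and by $\LL-1$. We say that $F$ \emph{admits counting} if, for all integers $a$ and $d\geq 1$,
$$ a \in d\,\cE(F) \quad\Longrightarrow\quad a \in d\,\Z. $$
We first show that every field in $\cC$ admits counting. The following observation reduces the matter to smooth projective varieties.

\begin{lemma} \label{lemgenerators} Let $F$ be $p$-special, PAC, or of the form $k(\!(t)\!)$. Then the class of any pointless variety over $F$ is an integral linear combination of classes of pointless smooth projective varieties. \end{lemma}

\begin{proof} Let $\overline X$ be a connected smooth variety with a rational point. We claim that every non-empty open subset $X \subset \overline X$ has a rational point. Over $k(\!(t)\!)$, this follows from the implicit function theorem. Over a PAC field, it holds because $X$ is geometrically integral. In the $p$-special case, the moving lemma for zero-cycles shows that $X$ carries a zero-cycle of degree $1$ (see \cite{GLL}). So $X$ has a closed point of degree prime to $p$, and this point is rational.

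We now argue by induction on the dimension of a pointless variety $X$. After stratifying, we may assume that $X$ is smooth, connected and quasi-projective. Let $\overline X$ be a smooth projective compactification of $X$. By the claim, $\overline X$ is pointless. Hence so is $\overline X\setminus X$, which has smaller dimension, and $[X]=[\overline X]-[\overline X\setminus X]$. \end{proof}

\begin{proposition} \label{propcounting} Every field in $\cC$ admits counting. \end{proposition}

\begin{proof} There are four things to check.

\smallskip
\noindent {\it Case 1: $F$ is $p$-special.} We work with Chow motives over $F$ with coefficients in $\mathbb{F}_p$, and write $\mathbb{F}_p\{i\}$ for the Tate motives. For a motive $M$, let $\rho(M)$ be the sum over all $i$ of the ranks of the composition pairings
$$ \mathrm{Hom}(\mathbb{F}_p\{i\},M)\times\mathrm{Hom}(M,\mathbb{F}_p\{i\})\longrightarrow \mathbb{F}_p. $$
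If $M$ is the motive of a smooth projective variety $X$, this is the rank of the intersection pairing on $\mathrm{CH}(X)/p$. It is finite, since the pairing factors through the \'etale cohomology of $X_{\overline F}$ modulo $p$. The function $\rho$ is additive on direct sums and invariant under Tate twists.

By the blow-up and projective bundle formulas for motives, together with Bittner's theorem, $\rho$ defines an additive map $\KV{F}\to\Z$. It satisfies $\rho(1)=1$ and $\rho(\LL x)=\rho(x)$ for all $x$. If $X$ is smooth, projective and pointless, then all of its closed points have degree divisible by $p$, so $\rho([X])=0$. By Lemma \ref{lemgenerators}, $\rho$ factors through $\cE(F)$. An equality $a=dx$ in $\cE(F)$ now gives $a=d\rho(x)$.

\smallskip
\noindent {\it Case 2: $F$ is PAC with procyclic absolute Galois group.} Let $g$ be a topological generator, and let $\ell$ be a prime. Then $g$ acts on $H^2(\PP^1_{\overline F},\mathbb{Q}_\ell)$ by a unit of $\Z_\ell$. Let $\lambda$ be a square root of this unit in the integral closure $\overline{\Z}_\ell$ of $\Z_\ell$ in $\overline{\mathbb{Q}}_\ell$. For $X$ smooth and projective, put
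$$ \rho_\ell(X)=\sum_i(-\lambda)^{-i}\,\mathrm{tr}\big(g\mid H^i(X_{\overline F},\mathbb{Q}_\ell)\big)\in\overline{\Z}_\ell. $$
By the blow-up and K\"unneth formulas, this defines a ring homomorphism $\KV{F}\to\overline{\Z}_\ell$, and $\rho_\ell(\LL)=1$.

Suppose that $X$ is also pointless. Since $F$ is PAC, no connected component of $X_{\overline F}$ is defined over $F$. So $g$ permutes these components without fixing any, and all the traces vanish. By Lemma \ref{lemgenerators}, $\rho_\ell$ factors through $\cE(F)$. Thus $a\in d\,\cE(F)$ implies that $a/d$ is $\ell$-integral for every $\ell$.

\smallskip
\noindent {\it Case 3: $F=k(\!(t)\!)$, where $k$ admits counting.} Consider the homomorphism $S$ of Theorem \ref{thmnicaise}. Applying it to $\PP^1$ shows that $S(\LL)=1$. If $X$ is smooth, projective and pointless, then the special fibre of a weak N\'eron model of $X$ is pointless, by Hensel's lemma. By Lemma \ref{lemgenerators}, $S$ induces a ring homomorphism $\cE(F)\to\cE(k)$. So $F$ admits counting.

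\smallskip
\noindent {\it Case 4: $F$ is a directed union of fields $F_j$ which admit counting.} An equality $a=dx$ in $\cE(F)$ involves finitely many varieties, closed immersions and isomorphisms. All of these are defined over some $F_j$. A variety over $F_j$ which is pointless over $F$ is pointless over $F_j$. Hence $a\in d\,\cE(F_j)$, and $d$ divides $a$. \end{proof}

We can now make the count. Let $\omega$ be an alternating $r$-linear form on $V$, where $r\geq 2$. Extending the earlier terminology, we call $\omega$ \emph{anisotropic} if $\omega(x_1,\dots,x_{r-1},\cdot)\neq 0$ whenever $x_1,\dots,x_{r-1}$ are linearly independent.

\begin{theorem} \label{thmgeneral} Let $F$ be a field which admits counting. Suppose that there is an anisotropic alternating $r$-linear form of dimension $n \geq r$ over $F$. Then
$$ r-i \quad\text{divides}\quad \binom{n-i}{r-1-i} \qquad\text{for all } 0\leq i\leq r-2. $$ \end{theorem}

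These are exactly the divisibility conditions for a Steiner system $S(r-1,r,n)$.

\begin{proof} Let $\omega$ be such a form on $V$. Contracting $\omega$ with $i$ independent vectors gives an anisotropic $(r-i)$-linear form on a quotient of $V$ of dimension $n-i$. So it is enough to treat the case $i=0$.

Let $Y\subset\Gr(r,V)$ be the variety of $r$-dimensional subspaces on which $\omega$ vanishes. Let $Z$ be the variety of flags $\Pi\subset\Sigma$ with $\dim\Pi=r-1$ and $\Sigma\in Y$. Then $Z$ is the projective bundle of a vector bundle of rank $r$ on $Y$. In $\cE(F)$, we therefore have
\begin{equation} \label{eqfirst} [Z]=r\,[Y]. \end{equation}

On $G=\Gr(r-1,V)$, the form $\omega$ defines a map of vector bundles $V/\Pi\to(\Lambda^{r-1}\Pi)^*$. Let $U\subset G$ be the open set where this map is surjective. Over $U$, the variety $Z$ is the projective bundle of the kernel, which has rank $n-r$. Since $\omega$ is anisotropic, $G\setminus U$ is pointless, and so is its preimage in $Z$. Finally, $G$ is a disjoint union of $\binom{n}{r-1}$ affine spaces. In $\cE(F)$, this gives
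\begin{equation} \label{eqsecond} [Z]=(n-r)[U]=(n-r)[G]=(n-r)\binom{n}{r-1}. \end{equation}
As $F$ admits counting, \eqref{eqfirst} and \eqref{eqsecond} show that $r$ divides the integer
$$ (n-r)\binom{n}{r-1}=r\binom{n}{r}-\binom{n}{r-1}. $$
Hence $r$ divides $\binom{n}{r-1}$. \end{proof}

\begin{proof}[Proof of Theorem \ref{thmsteiner}] There is nothing to prove for $n=1$, and a form of dimension $2$ is not anisotropic. For $n\geq 3$, Proposition \ref{propcounting} and Theorem \ref{thmgeneral} show that $3$ divides $\binom n2$ and that $2$ divides $n-1$. This means that $n\equiv 1$ or $3\pmod 6$. \end{proof}

\section{Additional results} \label{secadditional}

We finish with local fields. Over any field, an anisotropic trilinear form $\omega$ on $V \neq 0$ has odd dimension, because $\omega(x,\cdot,\cdot)$ is non-degenerate on $V/Fx$ for $x \neq 0$. So only the dimensions $n\equiv 5\pmod 6$ are at issue.

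\begin{theorem} \label{thmlocal} Let $n\equiv 5\pmod 6$. Let $F$ be a finite extension of $\mathbb{Q}_p$, with residue field of order $q$. Every alternating trilinear form of dimension $n$ over $F$ has a singular line in each of the following cases:
\begin{enumerate}
\item $q\equiv 1\pmod 3$.
\item $p$ is larger than a bound depending only on $n$.
\end{enumerate} \end{theorem}

\begin{proof} (1) By \cite{Serre}, a compact analytic manifold $M$ of pure dimension over $F$ is a finite disjoint union of balls, and their number $i(M)$ is well defined modulo $q-1$. Since $M$ can be cut into arbitrarily small balls, $i$ is multiplicative in locally trivial fibre bundles. For a projective space or a Grassmannian, reduction modulo the maximal ideal shows that $i$ is the number of points over the residue field.

Suppose that $\omega$ is anisotropic, and use the notation of the proof of Theorem \ref{thmgeneral}, with $r=3$. We have $U(F)=G(F)$, so $Z$ is smooth at its rational points, and $Z(F)$ is a $\PP^{n-4}(F)$-bundle over $G(F)$. As $Z\to Y$ is a projective bundle, $Y$ is smooth at its rational points too, and $Z(F)$ is a $\PP^2(F)$-bundle over the compact manifold $Y(F)$. Therefore
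$$ (n-3)\binom n2\equiv 3\,i\big(Y(F)\big)\pmod{q-1}. $$
The left-hand side is prime to $3$, while $3$ divides $q-1$. This is a contradiction.

(2) If the statement fails, there are anisotropic forms of dimension $n$ over a sequence of such fields whose residue characteristics tend to infinity. The existence of an anisotropic form of dimension $n$ is a first-order property. It therefore holds for a non-principal ultraproduct of these fields. By the Ax--Kochen principle (\cite{AxKochen}), this ultraproduct is elementarily equivalent to $k(\!(t)\!)$, where $k$ is the ultraproduct of the residue fields. By \cite{AxFinite}, $k$ is a PAC field of characteristic $0$ with absolute Galois group $\widehat{\Z}$. So $k(\!(t)\!)\in\cC$, which contradicts Theorem \ref{thmsteiner}. \end{proof}

Since anisotropy passes to subfields of definition, Theorems \ref{thmsteiner} and \ref{thmlocal} leave open the possibility of anisotropic forms which become isotropic over every field covered by them. In dimension $5$ there are none: the singular lines are then found by linear algebra, since every alternating trilinear form in five variables is divisible by a linear form. The first unknown case is the following.

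\begin{question} Does every alternating trilinear form of dimension $11$, over every field, have a singular line? \end{question}

By Lemma \ref{lemosborn}, a positive answer would rule out flexible quadratic division algebras of dimension $12$.

\end{document}
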